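# How Long Hard Discs Stay Classical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casher, Nussinov and Tollaksen argued that repeated collisions smear a semiclassical wave packet of hard discs over all of configuration space. We turn their estimate into a theorem for any fixed number of discs or balls in a periodic box. Let $\lambda_+$ and $\lambda_-$ be the largest and smallest positive Lyapunov exponents, and let $L=\ln(1/\hbar)$. A typical packet of width $\hbar^\alpha$, $0<\alpha\le 1/2$, loses its localization sharply at time $\alpha L/\lambda_+$. It agrees with a classical ensemble until $(1+\alpha)L/\lambda_+$. At times within this range that exceed $\alpha L/\lambda_-$, it is uniformly smeared. The proof controls diffraction and interference and needs no rate of mixing. We also determine how the spacing of repeated collapses affects their record.

## I. INTRODUCTION

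A narrow wave packet is the nearest quantum counterpart of a classical state. In a chaotic system the resemblance is temporary, because the instability that separates neighboring trajectories also stretches the packet.

Casher, Nussinov and Tollaksen [1] studied this for hard discs of radius $a$. They froze all discs but one and followed the edge rays of a packet of width $\Delta_0$. Each collision widens it by a factor $c\sim l_{mfp}/a$, so it reaches the size of a disc after about $\ln(a/\Delta_0)/\ln c$ collisions. They inferred that the wave function then fills the available space, and that the same happens when all the discs move.

The edge rays do not establish this. A packet as wide as a disc grazes obstacles and diffracts. It breaks into exponentially many branches, which might interfere. With many moving discs, different directions also stretch at different rates.

Rigorous results exist for other systems. For smooth Hamiltonians, a coherent state stays nearly Gaussian until $L/6\lambda$ [2], and Taboada [3] follows it to the Ehrenfest time $L/2\lambda$ near a normally hyperbolic set. Uniform smearing after that time was proved by Bonechi and De Bièvre for cat and baker maps [4]. Bouclet and De Bièvre [5] treated weakly perturbed cat maps up to about $2L/3\lambda$, with a pinching condition on the exponents in higher dimensions. The longest range we know is $3L/2\lambda$, for maps of the two-torus. Faure [6] reviews it, crediting the nonlinear case to Nonnenmacher. Schubert [7] treated extended WKB states under Anosov flows.

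These smearing theorems concern uniformly hyperbolic dynamics without walls. For chaotic billiards, the correspondence theorems we know hold at times independent of $\hbar$ [8]. The Lorentz gas calculation of Goussev and Dorfman [9] applies to packets smaller than a disc.

Here we treat the discs themselves. At unit speed, and for all but a vanishing fraction of initial conditions, we find:

- The packet is localized before $\alpha L/\lambda_+$ and delocalizes at that time.
- It follows the classical ensemble until $(1+\alpha)L/\lambda_+$. For $\alpha=1/2$ this is three Ehrenfest times.
- It is uniformly smeared for $\alpha L/\lambda_-<t<(1+\alpha)L/\lambda_+$.

For the frozen model of [1], $\lambda_+=\lambda_-$, so the packet passes directly from localized to uniform. For any number of moving discs the last interval is nonempty when $\alpha(\lambda_+-\lambda_-)<\lambda_-$. The packets considered in [1] correspond to $0<\alpha<1/2$.

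Section II states the theorem and does the classical work. Section III treats the quantum evolution and the effect of collapses. Section IV describes the limits of the result.

## II. GUIDING RAYS THROUGH MANY COLLISIONS

We consider two systems, with unit masses.

- *The frozen model.* One disc moves on a flat two-torus among fixed discs. The regions excluded to its center have disjoint closures.
- *The gas.* $N\ge2$ equal, distinguishable balls move on a unit torus of dimension two or more. The total momentum is zero, and configurations differing by a common translation are identified. The radius is less than $1/4$, and small enough that the configuration space is connected.

In both cases a point moves in a region $Q$ of a flat torus $X$ of dimension $d$. Lifted to $\mathbb R^d$, the obstacles are round discs, balls or cylinders. They are convex, and their boundaries are pairwise disjoint or transversal. We write $\Phi^t$ for the billiard flow on points $z=(q,p)$ and call its trajectories rays. The quantum evolution $U(t)$ is generated by $-\hbar^2\nabla^2/2$ with Dirichlet conditions. Wave functions are extended by zero to $X$.

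We use three known facts about the flow at unit speed, with normalized Liouville measure. They come from the hyperbolicity and K-property of these systems [10, 11], together with the theory of unstable manifolds for billiards [12].

**(F1)** The flow is ergodic, and its Lyapunov exponents transverse to the flow are nonzero.

**(F2)** For $\lambda=\lambda_+$ and for $\lambda=\lambda_-$ there is a measurable partition $\mathcal P$, with nonatomic conditional measures, into pieces of the unstable manifolds belonging to the exponents $\ge\lambda$. If $z,z'$ are drawn independently from a common random piece and $\lambda'<\lambda$, then $|\Phi^{-t}z-\Phi^{-t}z'|\le e^{-\lambda't}$ with probability tending to one as $t\to\infty$.

**(F3)** For $\lambda=\lambda_-$, the partition can be chosen so that $E[g\,|\,\Phi^T\mathcal P]$ tends in $L^1$ to the mean of $g$ as $T\to\infty$, for every integrable $g$. This is the K-property. Each $\Phi^T\mathcal P$ again satisfies (F2).

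At speed $v$ the exponents are multiplied by $v$.

Put $r=\hbar^\alpha$ and $\sigma=\hbar/r$. The initial packet centered at $z=(q_0,p_0)$ is

$$\psi_z(x)=(\pi r^2)^{-d/4}\,e^{-|x-q_0|^2/2r^2+ip_0\cdot(x-q_0)/\hbar}.\tag{1}$$

We cut it off smoothly at a small fixed radius, normalize it, and restrict it to $Q$. For $q_0$ in the interior these changes are exponentially small. The Wigner function of (1) is $W(\cdot-z)$, where

$$W(q,p)=(\pi\hbar)^{-d}e^{-|q|^2/r^2-|p|^2/\sigma^2}.$$

Let $\nu_z$ be this classical ensemble, restricted to $Q$ and transported by $\Phi^t$.

To define observables, fix a smooth, real, even function $\varphi$ of unit norm, supported in the unit ball. Set

$$e_{(q,p)}(x)=\hbar^{-d/4}\varphi\Big(\frac{x-q}{\sqrt\hbar}\Big)e^{ip\cdot(x-q)/\hbar},\qquad \hat f=\int f(z')\,|e_{z'}\rangle\langle e_{z'}|\,\frac{dz'}{(2\pi\hbar)^d}.$$

Then $\hat 1=1$. The Husimi distribution $\mu_z$ of the evolved packet is given by $\mu_z(f)=\langle U(t)\psi_z,\hat f\,U(t)\psi_z\rangle$. Its position marginal is $|U(t)\psi_z|^2$ smoothed over a distance $\sqrt\hbar$.

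Finally, let $\Omega$ be the shell $q\in Q$, $0<v_1\le|p|\le v_2$, with $v_1<v_2$ as close as we wish. Write $\mathbb E$ for the uniform average over $z\in\Omega$, and $\bar f(v)$ for the microcanonical mean of $f$ at speed $v$.

**Theorem.** *Let $0<\alpha\le1/2$. Let $\hbar\to0$ and $t/L\to\theta>0$, with $\theta\lambda_+v_2<1+\alpha$. Then, for every bounded continuous $f$,*

$$\mathbb E\,|\mu_z(f)-\nu_z(f)|\to0.\tag{2}$$

*Moreover:*

*(a) If $\theta\lambda_+v_2<\alpha$, then $\mathbb E\,|\mu_z(f)-f(\Phi^tz)|\to0$.*

*(b) If $\theta\lambda_+v_1>\alpha$, no part of the packet remains concentrated at any point:*

$$\lim_{\epsilon\to0}\ \limsup_{\hbar\to0}\ \mathbb E\,\sup_y\mu_z(B(y,\epsilon))=0.$$

*(c) If $\theta\lambda_-v_1>\alpha$, then $\mathbb E\,|\mu_z(f)-\bar f(|p_0|)|\to0$. In particular, $|U(t)\psi_z|^2$ tends weakly, in probability, to the uniform distribution on $Q$.*

We first fix the parameters of the proof. Choose a slightly wider shell $\Omega'$, with speeds in $[v_1',v_2']$, and a number $\Lambda>\lambda_+v_2'$. Do this so that the assumed inequalities persist with $\Lambda$ in place of $\lambda_+v_2$ and $v_1'$ in place of $v_1$. Next choose $\delta>0$ with

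$$\Lambda\theta<1+\alpha-10\delta,\qquad 4\delta<\alpha,\qquad (d+1)\delta<\tfrac12,\tag{3}$$

and also $\Lambda\theta<\alpha-2\delta$ in case (a). Put

$$\rho=\hbar^\delta,\qquad \kappa=L^{-2},\qquad \tau=t/m,$$

where $m$ is a large integer independent of $\hbar$.

The measures $\mu_z$ and $\nu_z$ have mass at most one, and $\nu_z$ concentrates on speeds near $|p_0|$. It therefore suffices to treat smooth $f$ supported in $v_1'<|p|<v_2'$.

Constants $C$ are independent of $\hbar$, but may depend on the number of derivatives taken. A quantity is *negligible* if it can be made $O(\hbar^n)$ for any prescribed $n$. A *symbol* is a function whose $k$th derivatives are $O(L^C\rho^{-k})$. A function is *tame* if it is holomorphic and bounded by $L^C$ within a complex distance $L^{-C}$ of the points considered. By Cauchy's estimates, each derivative of a tame function is $O(L^C)$.

Call a ray *regular* if at each contact with an obstacle its normal speed, and its distance from every other obstacle, are at least $\kappa$.

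**Lemma 1.** *For $m$ large there are sets $\mathcal G\subset\Omega'$, with $\mathrm{vol}(\Omega'\setminus\mathcal G)\to0$, such that the following hold on the ball of radius $\rho^{1/2}$ about any point of $\mathcal G$.*

*(i) During $[0,\tau]$ all rays are regular and hit the same obstacles in the same order. They begin and end at least $\kappa$ from the walls.*

*(ii) The collision times and the lines of flight are holomorphic on the complex ball, with first derivatives at most $\rho^{-1/8}$.*

*(iii) On the complex ball, $\|(D\Phi^\tau)^{\pm1}\|\le e^{\Lambda\tau}\le\rho^{-1/8}$.*

*Proof.* Consider the phase points that lie within $2\kappa$ of two obstacles, or within $2\kappa$ of one with normal speed at most $2\kappa$. By transversality they have volume $O(\kappa^2)$. A ray meeting this set spends a time $\kappa$ in the similar set defined with $C\kappa$. By Liouville's theorem, the rays meeting it during $[0,\tau]$ have volume $O(\kappa\tau)\to0$. Discard them, along with the rays that begin or end within $2\kappa$ of a wall.

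Let $\gamma_k$ be the normal speed at the $k$th collision. Its logarithm is integrable for the collision measure. By the theorems of Birkhoff and Oseledets, we may discard a further vanishing volume and assume

$$\sum_k(1+|\ln\gamma_k|)\le C_0\tau,\qquad \|D\Phi^\tau\|\le\tfrac12e^{\Lambda\tau},$$

with $C_0$ independent of $m$. What remains is $\mathcal G$.

Take a ray from $\mathcal G$, with collision times $t_k$. Describe a nearby straight line by its phase point at time $t_k$. Reflection is then the map

$$R_k(q,p)=\big(q+s(p-p^+),\,p^+\big),\qquad p^+=p-2(p\cdot n)n.\tag{4}$$

Here $s$ is the small root of the quadratic equation that puts $q+sp$ on the obstacle, and $n$ is the normal there. The discriminant is of order $\gamma_k^2$. So $R_k$ is holomorphic on a ball of radius $\gamma_k^2/C$, with derivative at most $C/\gamma_k$. A free flight of duration $s$ has derivative at most $e^s$.

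Hence there is $M=e^{C_1\tau}$, with $C_1\ge\Lambda$ independent of $m$, such that all partial compositions are holomorphic on a ball of radius $M^{-4}$ and have derivative at most $M$. Their second derivatives on half that ball are $O(M^5)$. Choose $m$ so large that $\rho^{1/2}\le M^{-6}$. This gives (ii) and (iii), since a symplectic matrix and its inverse have the same norm.

It remains to check that the real broken lines so constructed are true rays. By convexity, a flight meets the obstacles at its ends only at those ends. Along a flight of the reference ray, the distance to any other obstacle exceeds $2\kappa$ at both ends. It has no interior minimum $\le2\kappa$, because the normal speed would vanish there. The perturbation is $O(\rho^{3/8})\ll\kappa$, so no new collision appears, and (i) follows. ∎

Choose a maximal $\rho/2$-separated set of points $\zeta_i\in\mathcal G$. Choose symbols $\chi_i\ge0$ supported in $B(\zeta_i,\rho)$, with $\chi=\sum_i\chi_i\le1$ everywhere and $\chi=1$ on $\mathcal G$. A *history* is a sequence $w=(i_0,\dots,i_m)$. There are $O(\hbar^{-C})$ histories. Set

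$$a_w(z)=\prod_{j=0}^m\chi_{i_j}(\Phi^{j\tau}z),\qquad A=\sum_wa_w=\prod_{j=0}^m\chi\circ\Phi^{j\tau}.\tag{5}$$

Then $A=1$ on $\Omega'$ outside a set of vanishing volume.

The *core* of $w$ consists of the rays that lie in $\mathrm{supp}\,\chi_{i_j}$ at each time $j\tau$. Its *tube* consists of those within $10\rho$ of $\zeta_{i_j}$ at each time $j\tau$. We use the same words for initial segments of a history. A ray belongs to a bounded number of tubes. By Lemma 1, the rays of one tube have the same collisions, and their lines of flight differ by $O(\rho^{7/8})$.

A ray depends with exponential sensitivity on its initial position and momentum. This sensitivity disappears if we prescribe its initial momentum and its *final* position.

**Lemma 2.** *On a given flight of a tube, a ray is determined by its initial momentum $p$ and its position $x$ at time $s$. Its initial position $q$, its current momentum $\xi$, and all earlier collision times and lines of flight are tame functions of $(s,x,p)$. So are $S$ and $\ln D$, where*

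$$S=p\cdot q+\tfrac12s|p|^2,\qquad D=|\det\partial_xq|.$$

*Proof.* Fix a reference ray in the tube. It has $n\le CL/\kappa$ collisions up to time $s$. Take as unknowns the phase points $z_k=(q_k,p_k)$ of the successive lines at the reference times $t_0=0,t_1,\dots,t_n$. Successive unknowns are related by a free flight followed by (4). The boundary conditions fix the momentum of $z_0$ to be $p$ and require $q_n+(s-t_n)p_n=x$. These equations are tame in the maximum norm. We show that their linearization has an inverse of norm $O(L^C)$.

Differentiating (4) gives

$$\delta q^+=\mathcal R\,\delta q^-,\qquad \delta p^+=\mathcal R\,\delta p^-+\Theta\,\delta q^+,\qquad \Theta=2\gamma V^TKV.$$

Here $\mathcal R$ is the mirror reflection, $K\ge0$ is the curvature of the obstacle, and $V$ projects onto its tangent plane along $p^+$. Thus $0\le\Theta\le C/\kappa$. Remove the mirror reflections by orthogonal changes of frame.

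Suppose the linearized equations have sources and boundary data of size at most one. With all $\Theta_k$ set to zero, we can integrate the momenta forward and the positions backward. This gives a piecewise linear displacement $u_0$ with $|u_0|+|\dot u_0|\le L^C$.

The remaining displacement $u$ is continuous and piecewise linear, with $\dot u(0)=0$ and $u(s)=0$. Its slope jumps at $t_k$ by $\Theta_ku(t_k)+\beta_k$, where $\beta_k=\Theta_ku_0(t_k-)=O(L^C)$. Integration by parts gives

$$\int_0^s|\dot u|^2+\sum_ku(t_k)\cdot\Theta_ku(t_k)=-\sum_k\beta_k\cdot u(t_k).$$

Since $\sup|u|^2\le s\int|\dot u|^2$ and $\Theta_k\ge0$, we get $\sup|u|\le s\sum_k|\beta_k|=O(L^C)$. Summing the jumps bounds $\dot u$ as well. The linear system is square, so this estimate proves invertibility with the stated bound.

The inverse function theorem now gives a tame solution, unique within a distance $L^{-C}$ of the reference ray. This covers the tube.

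The first variation of the action gives

$$\partial_xS=\xi,\qquad \partial_pS=q,\qquad \partial_sS+\tfrac12|\partial_xS|^2=0.\tag{6}$$

The density $D$ satisfies the continuity equation on each flight. It is continuous at reflections because $\mathcal R$ is orthogonal. So $\ln D=-\int_0^s\nabla^2S\,ds'$ along the ray, which is tame. ∎

**Lemma 3.** *Statements (a), (b) and (c) hold with $\nu_z$ in place of $\mu_z$.*

*Proof.* For all but a vanishing fraction of $z$, every $\Phi^{j\tau}z$ lies in $\mathcal G$. The initial ensemble has negligible mass beyond a distance $rL$ from $z$. In case (a), Lemma 1(iii) keeps the rest within $rLe^{\Lambda t}<\rho$ of the central ray at the times $j\tau$. This proves (a).

For the other cases, let $g$ be smooth and supported in the speeds of $\Omega'$. Extending functions by zero outside $Q$, put

$$F=(g\circ\Phi^t)*W,\qquad \tilde F=(A\;g\circ\Phi^t)*W.$$

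Then $F(z)=\nu_z(g)$ and $\|F-\tilde F\|_2\to0$. In the variables of Lemma 2 at time $t$,

$$\tilde F(q_0,p_0)=\sum_w\int a_w\,g(x,\xi)\,D\;W\big(q(x,p)-q_0,\,p-p_0\big)\,dx\,dp.$$

A derivative in $q_0$ costs $C/r$. For a derivative in $p_0$, integrate by parts in $p$. The derivative then falls on $a_w$, $g$, $D$, or the first argument of $W$. By Lemma 2 each costs at most $L^C/r$. Changing back by $D\,dx=dq$ and using the bounded overlap of the tubes, we obtain

$$|\nabla\tilde F|\le L^C/r.\tag{7}$$

Thus the small momentum width $\sigma$ has dropped out.

The bounded function $H=\tilde F*W$ also satisfies (7). Since $W$ is even,

$$\|F\|_2^2=\int_{\Omega'}(H\circ\Phi^{-t})\,g\,dz+o(1).$$

Suppose $\theta\lambda v_1'>\alpha$, and take the partition of (F2), scaled to each speed. By (7), the values of $H\circ\Phi^{-t}$ at two points of a common piece differ by an amount tending to zero in probability. So this function differs from its conditional expectation by $o(1)$ in $L^1$, and

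$$\|F\|_2^2=\int_{\Omega'}(H\circ\Phi^{-t})\,E[g|\mathcal P]\,dz+o(1).\tag{8}$$

For (c), take $\lambda=\lambda_-$ and $g=f-\bar f(|p|)$. We have $|H|\le\sup|g|$, and (F3) lets us make $E[g|\mathcal P]$ as small as we like in $L^1$. Hence $\|F\|_2\to0$, which is (c).

For (b), take $\lambda=\lambda_+$. Choose finitely many smooth $g_l\ge0$, with supports of diameter at most $C\epsilon$ and $\sum_lg_l\le C$, where $C$ is independent of $\epsilon$. Arrange that on each $\epsilon$-ball coming within $\epsilon$ of $\Omega$ some $g_l$ equals one. The largest mass of an $\epsilon$-ball is then at most $(\sum_lF_l^2)^{1/2}+o(1)$. Since $H_l\ge0$ and $\sum_lH_l\le C$, equation (8) gives

$$\limsup_{\hbar\to0}\sum_l\|F_l\|_2^2\le C\int_{\Omega'}\max_lE[g_l|\mathcal P]\,dz.$$

The right side tends to zero with $\epsilon$, because the conditional measures have no atoms. ∎

For each $\epsilon$ the last argument uses only finitely many test functions. All three conclusions therefore pass to $\mu_z$ once (2) is proved.

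## III. THE QUANTUM SPREADING OF THE DISCS

We now prove (2). The decomposition into histories follows the method of Anantharaman and Nonnenmacher [13], and WKB waves reflected repeatedly from convex bodies go back to Ikawa [14]. Discarding singular rays by a trace estimate is familiar from quantum ergodicity [8].

**Removing the bad rays.** Let $\Pi$ be the spectral projector onto the energies of $\Omega'$. Weyl's law gives $(2\pi\hbar)^d\,\mathrm{Tr}\,\Pi\to\mathrm{vol}\,\Omega'$. For $z$ interior to $\Omega'$, the energy distribution of $e_z$ concentrates at $|p|^2/2$, so $\langle e_z,\Pi e_z\rangle\to1$. Likewise $(1-\Pi)\psi_z\to0$ for almost every $z\in\Omega$. Therefore

$$0\le(2\pi\hbar)^d\,\mathrm{Tr}\,\Pi(1-\hat\chi)\le\mathrm{vol}\,\Omega'-\int_{\mathcal G}\langle e_z,\Pi e_z\rangle\,dz+o(1)\to0.$$

The packets satisfy $\int|\psi_z\rangle\langle\psi_z|\,dz\le(2\pi\hbar)^d$. Also $0\le\hat\chi\le1$, and $\Pi$ commutes with $U$. Hence, uniformly in $s$,

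$$\int_\Omega\|(1-\hat\chi)U(s)\Pi\psi_z\|^2dz\le(2\pi\hbar)^d\,\mathrm{Tr}\,\Pi(1-\hat\chi)\to0.$$

We may therefore insert $\hat\chi$ at the $m+1$ times $j\tau$, one after another. This gives

$$\mathbb E\,\Big\|U(t)\psi_z-\sum_w\psi_w\Big\|\to0,\qquad \psi_w=\hat\chi_{i_m}U(\tau)\cdots\hat\chi_{i_1}U(\tau)\hat\chi_{i_0}\psi_z.\tag{9}$$

Diffraction by grazing and multiple collisions is contained in this error. Since there are only $O(\hbar^{-C})$ histories, negligible errors can from now on be summed freely.

**Following one history.** We claim that the product of operators in (9), applied to a plane wave $e^{ip\cdot x/\hbar}$ near $\zeta_{i_0}$, gives

$$\pm\,e^{iS/\hbar}D^{1/2}b_w,\qquad b_w=a_w+O(L^C\hbar^{1/2-\delta}),\tag{10}$$

up to a negligible error. Here $b_w$ is a symbol in $(x,p)$ supported on the core. We check that each factor preserves this form.

For any amplitude $B$, a change of variables gives

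$$\hat\chi_i\big(Be^{iS/\hbar}\big)(x)=\frac{e^{iS(x)/\hbar}}{(2\pi)^d}\int\chi_i\big(x+\sqrt\hbar u,\ \bar\xi+\sqrt\hbar\eta\big)\,\varphi(u)\varphi(v-u)\,B(x+\sqrt\hbar v)\,e^{-i\eta\cdot v}\,du\,dv\,d\eta,$$

where $\bar\xi$ is the mean of $\partial_xS$ between $x$ and $x+\sqrt\hbar v$. Integration by parts in $v$ gives arbitrary decay in $\eta$.

Take $B=D^{1/2}b$ and expand by Taylor's formula in $\sqrt\hbar$. Since $S$ and $\ln D$ are tame, the $n$th term of the new amplitude is $D^{1/2}(\sqrt\hbar/\rho)^n$ times a symbol. The remainder is $O(L^C(\sqrt\hbar/\rho)^{n+1})$. The leading term multiplies $b$ by $\chi_i(x,\xi)$, and every term is supported in the common support of these two factors. The same calculation applies to $\hat f$.

For $U(\tau)$, attach to the $k$th flight the wave $(-1)^ke^{iS/\hbar}D^{1/2}\sum_n\hbar^nb^{(n)}$, and add the waves of all flights. By (6) and the continuity equation, the Schrödinger equation reduces to

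$$\frac{d}{ds}b^{(0)}=0,\qquad \frac{d}{ds}b^{(n)}=\frac i2D^{-1/2}\nabla^2\big(D^{1/2}b^{(n-1)}\big)\tag{11}$$

along rays. Start with $b^{(0)}=b$ and the other terms zero, and continue each $b^{(n)}$ continuously through reflections.

The incoming and outgoing waves then cancel exactly on the wall. By Lemma 1(i), their sum is smooth up to the wall and vanishes near the corners of $Q$. It therefore lies in the domain of the Hamiltonian.

Earlier positions and collision times are tame functions of $(s,x,p)$. So, by induction, $\rho^{2n}b^{(n)}$ is a symbol. Stopping at order $n$ leaves a residual $O(L^C\hbar(\hbar/\rho^2)^{n+1})$, and Duhamel's formula makes the error negligible. This proves (10).

The packet is a superposition of plane waves. Histories whose first center is more than $2\rho$ from $z$ contribute negligibly, and for the others

$$\psi_w(x)=\pm(2\pi\hbar)^{-d/2}\int e^{i(S-p\cdot q_0)/\hbar}\,D^{1/2}\,b_w\,G(p)\,dp,\tag{12}$$

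up to a negligible error. Here $G(p)=(\pi\sigma^2)^{-d/4}e^{-|p-p_0|^2/2\sigma^2}$, which we may cut off smoothly to $|p-p_0|\le\sigma L$. The state $\hat f\psi_w$ has the same form, with leading amplitude $f(x,\xi)a_w$.

**Running a branch backward.** At time $t$ different branches may be much closer than $\sqrt\hbar$. To see that they are orthogonal, we evolve them back to a time when they were further apart. Let $s=j\tau$ satisfy

$$\Lambda(t-s)\le(\tfrac12-3\delta)L.\tag{13}$$

Solve (11) backward from $t$ to $s$, without cutoffs, labeling each ray by $p$ and its final position $y$.

By Lemma 2, the position $x$ at any time $s'\in[s,t]$ is tame in $(y,p)$. A complex change of $(y,p)$ of size $\rho$ keeps the ray inside the balls of Lemma 1. The inverse Jacobian $\partial y/\partial x$ is the position part of $D\Phi^{t-s'}$ applied to $(1,\partial_x^2S)$. By Lemma 1(ii) and (iii), it is at most $e^{\Lambda(t-s)}\rho^{-1/4}$ on this complex neighborhood.

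It follows that $\partial_x$, and $\partial_p$ at fixed $x$, become vector fields in $(y,p)$ whose coefficients are $e^{\Lambda(t-s)}\rho^{-1/4}$ times symbols. Acting on a symbol, each costs at most

$$L^Ce^{\Lambda(t-s)}\rho^{-5/4}\le\hbar^{-1/2+\delta}.$$

The $n$th term of the backward series is thus $O(\hbar^{2\delta n})$, and the error is again negligible. So $U(s-t)\psi_w$ has the form (12), with $S$ and $D$ taken at time $s$. Its amplitude is supported on the core, and each derivative of it costs at most $\hbar^{-1/2}\le1/\sigma$.

Now take the overlap of this state with $e_{(q',p')}$, and put $R=r\hbar^{-\delta}$. The integration runs over $|x-q'|\le\sqrt\hbar$ and $|p-p_0|\le\sigma L$. By (6), the phase has gradient $q-q_0$ in $p$ and $\xi-p'$ in $x$. Both vary by only $O(L^C\sqrt\hbar)$ over this region.

If $|q-q_0|\ge R$ somewhere on the support, each integration by parts in $p$ gains a factor $L^C\hbar^\delta$. If $|\xi-p'|\ge\hbar^{1/2-\delta}$ somewhere, integration by parts in $x$ gains the same factor, with decay in $p'$ as well. We conclude:

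> $(*)$ The Husimi distribution of $U(s-t)\psi_w$ has negligible mass farther than $2\hbar^{1/2-\delta}$ from the time-$s$ phase points of the core rays that start within $2R$ of $z$.

The same holds for $U(s-t)\hat f\psi_w$. The integration by parts in $p$ also shows that $\psi_w(x)$ is negligible unless $|q(x,p_0)-q_0|\le R$.

**Distinct branches do not interfere.** Call $w$ and $w'$ *neighbors* if their centers are within $4\rho$ at every step. Suppose they are not, and let $l$ be a step at which this fails.

Take one ray from each core, both starting within $2R$ of $z$. Let $d_j$ be the smaller of $\rho$ and their phase space distance at time $j\tau$. Then $d_l=\rho$. Apply Lemma 1(iii) to $\Phi^\tau$ and to its inverse, which is defined on a ball of radius $\rho^{5/8}/2\gg\rho$ about each image point. This gives $d_{j\pm1}\ge e^{-\Lambda\tau}d_j$, and so

$$d_j\ge\rho\,e^{-\Lambda\tau|j-l|}.\tag{14}$$

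Since $d_0\le4R$, the rays cannot have separated early:

$$\Lambda l\tau\ge(\alpha-3\delta)L.$$

Let $j$ be the first index $\ge l$ for which $s=j\tau$ satisfies (13). If $j>l$, minimality gives $\Lambda(t-j\tau)\ge(\frac12-4\delta)L$. Then (3) yields

$$\Lambda\tau(j-l)\le\big[(1+\alpha-10\delta)-(\tfrac12-4\delta)-(\alpha-3\delta)\big]L=(\tfrac12-3\delta)L.$$

This bound is trivially true if $j=l$. By (14), $d_j\ge\hbar^{1/2-2\delta}$.

The index $j$ does not depend on which two rays we took. So the two sets described in $(*)$ are disjoint at $s=j\tau$. By unitarity and $\hat1=1$,

$$\langle\psi_w,\hat f\psi_{w'}\rangle=\langle U(s-t)\psi_w,\,U(s-t)\hat f\psi_{w'}\rangle$$

is negligible.

**Neighboring branches give the classical ensemble.** If $w$ and $w'$ are neighbors, both cores lie in the tube of $w$. They therefore share $S$, $D$ and the sign in (12). Write their momenta as $p\mp k/2$, and restrict $x$ to $|q(x,p_0)-q_0|\le R$. The phase difference is

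$$\frac{S(x,p+k/2)-S(x,p-k/2)-k\cdot q_0}{\hbar}=\frac{k\cdot(q(x,p)-q_0)}{\hbar}+O(L^C\sigma^3/\hbar).$$

The last term is $O(L^C\hbar^{1/2})$. The product of the amplitudes is

$$D(x,p)\,\big[a_wa_{w'}f(x,\xi)+O(L^C\hbar^{1/2-\delta})\big].$$

These errors must be summed over all neighboring pairs. Each history has a bounded number of neighbors, the tubes have bounded overlap, and $D\,dx=dq$. Hence $\sum_{w,w'}\int D\,dx\le CR^d$ over the region in question. The momentum integrals contribute $C(\sigma/\hbar)^d=Cr^{-d}$. The total error is at most

$$L^C\hbar^{1/2-\delta}(R/r)^d=L^C\hbar^{1/2-(d+1)\delta},$$

which tends to zero by (3).

In the main term the $k$ integral is Gaussian:

$$(2\pi\hbar)^{-d}\int e^{ik\cdot(q-q_0)/\hbar}\,G(p+k/2)\,G(p-k/2)\,dk=W(q-q_0,p-p_0).$$

The restriction on $x$ can now be dropped, since $W$ is negligible outside it. Change variables from $x$ to $q$. For non-neighbors $a_wa_{w'}=0$, so the sum of $a_wa_{w'}$ over neighboring pairs is $A^2$. Thus

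$$\sum_{w,w'}\langle\psi_w,\hat f\psi_{w'}\rangle=\int A(z')^2\,f(\Phi^tz')\,W(z'-z)\,dz'+o(1).$$

By (9), the left side differs from $\mu_z(f)$ by $o(1)$ in the mean. By (5), the right side differs from $\nu_z(f)$ by $o(1)$ in the mean. This proves (2) and, with Lemma 3, the theorem. ∎

**Repeated collapses.** Reference [1] suggests that frequent collapses keep a system classical. The theorem says how frequent they must be in a simple model. At intervals $t$, perform the measurement with effects $|\psi_{z'}\rangle\langle\psi_{z'}|\,dz'/(2\pi\hbar)^d$, leaving the system in the packet found. Start from a uniformly chosen $z_0\in\Omega$ and record a fixed number of outcomes $z_1,\dots,z_n$.

The transition density $(2\pi\hbar)^{-d}|\langle\psi_{z'},U(t)\psi_z\rangle|^2$ has integral at most one in each variable. So, apart from events of vanishing probability, each $z_j$ has a bounded density on a slightly wider shell. Replacing $e_{z'}$ by $\psi_{z'}$ in $\hat f$ changes it by $o(1)$ in norm for smooth compactly supported $f$, since both operators approach its Weyl quantization. The theorem therefore applies at every step.

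- In case (a), $|z_{j+1}-\Phi^tz_j|\to0$ in probability. Each outcome is classically predictable from the previous one.
- In case (b), the previous outcome does not predict the next one to arbitrarily fine macroscopic accuracy.
- In case (c), the outcomes become independent microcanonical samples at the initial speed.

Within the range of the theorem, the critical interval at speed $v$ is exactly $\alpha L/(\lambda_+v)$ to leading order.

## IV. SUMMARY AND CONCLUSIONS

The spreading proposed in [1] holds for the exact Schrödinger evolution of hard discs. In the frozen model, $\ln c$ is replaced by the Lyapunov exponent per collision. The resulting collision count marks both the end of localization and the onset of uniform smearing. For the gas, localization ends at a time set by the largest exponent, with no condition on the other exponents. For every $N$, sufficiently wide packets become uniform over the whole configuration space.

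The scale $3L/2\lambda$ was already known for torus maps, together with its explanation by the spacing of branches [6]. What is new is to reach it for a many-body flow that has hard walls and is only nonuniformly hyperbolic, with thresholds given by the true Lyapunov exponents. Two estimates make this possible. Lemma 2 controls a whole history by powers of $L$, and the bound (7) lets the K-property replace a rate of mixing.

The result has limits. It concerns typical initial points, whereas several of the earlier theorems hold for all of them. The number of discs is fixed, no rate of convergence is given, and the circular container of [1] has been replaced by a periodic box. When $\alpha(\lambda_+-\lambda_-)\ge\lambda_-$ we prove delocalization but not uniformity.

We make no claim after $(1+\alpha)L/\lambda_+$. For $\alpha=1/2$, hyperbolicity and mixing alone cannot carry the theorem further. Along suitable sequences of $\hbar$, quantized cat maps revive exactly at about $2L/\lambda$ [15], and so are localized again just after $3L/2\lambda$. Whether hard discs can show such revivals is left open.
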